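\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dtot}{\mathbf{d}}
\newcommand{\Lor}{\mathrm{Lor}}

\begin{document}

\title[The homotopy momentum map in a flow box]
{The homotopy momentum map of\\ general relativity in a flow box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20; 37K06, 58A20, 83C05}
\keywords{general relativity, homotopy momentum map, Lepage form, variational bicomplex, flow box theorem}

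\begin{abstract}
We give a short proof of Blohmann's theorem that spacetime vector fields preserve the Lepage form of general relativity, so that their action has a homotopy momentum map. In a chart that straightens a vector field, its action on the jets of metrics is the partial derivative with respect to a coordinate that does not occur in the coefficients of the Lepage form.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Noether's first theorem assigns a conserved current of general relativity to every vector field on spacetime. This assignment does not preserve brackets. Blohmann showed that it is nevertheless part of a morphism of $L_\infty$-algebras, called a homotopy momentum map \cite{Blo21}. The substance of his theorem is the identity
\begin{equation}
\label{eq:Goal}
  \Lie_{\rho(v)}(L+\gamma) = 0 \,,
\end{equation}
where $L$ is the Hilbert-Einstein lagrangian, $\gamma$ its standard boundary form, and $\rho(v)$ the action of a spacetime vector field $v$ on the infinite jets of metrics.

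For an autonomous mechanical system the corresponding identity takes one line: time translation acts on jets as $\frac{\partial}{\partial t}$, and the coefficients of $L+\gamma$ do not contain $t$. In this paper we show that the same line proves Eq.~\eqref{eq:Goal}. General relativity is autonomous in every chart, and every vector field without zeros is locally the generator of translations in some chart. Linearity in $v$ takes care of the zeros.

\subsection{Content and main results}

In Sec.~\ref{sec:Bicomplex} we compute the action of a coordinate vector field (Lem.~\ref{lem:Translation}) and observe that no other vector fields need to be considered (Lem.~\ref{lem:FlowBox}). It follows that a form is invariant if its coefficients have no explicit dependence on the spacetime coordinates in any chart (Prop.~\ref{prop:Autonomous}). These three statements are the core of the proof.

In Sec.~\ref{sec:GR} we read off from the textbook formulas that $L$ and $\gamma$ have this property. We obtain the invariance of the Lepage form (Thm.~\ref{thm:Invariance}) and the homotopy momentum map (Thm.~\ref{thm:Momentum}). These are Thms.~4.1 and~4.2 of \cite{Blo21}, with the same forms, action, and signs. They hold off shell, in every dimension, and for all vector fields.

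No result of \cite{Blo21} is used. Apart from the basic formalism, we take from the literature the flow box theorem, the coordinate formulas for the Levi-Civita connection and its curvature, and the first variation of $L$. The last serves only to identify the premultisymplectic form and plays no role in the proof of Eq.~\eqref{eq:Goal}.

\subsection{Relation to previous work}

The proof in \cite{Blo21} treats $L$ and $\gamma$ separately. For $L$ it uses the first variation, the contracted Bianchi identity, the Ricci identity, and two divergence formulas in the variational bicomplex. For $\gamma$ it develops a calculus of covariant families of forms, which requires the action of $\rho(v)$ on the connection coefficients. Later work on homotopy reduction quotes the theorem from there \cite[Sec.~2.2]{Ber25}.

A shorter known route goes through naturality. It is standard in the covariant phase space literature that $L$ and $\gamma$ are equivariant under diffeomorphisms; see \cite[Lem.~3.1 and Sec.~5]{IW94}. For the Poincar\'e-Cartan form of a second order theory there are corresponding statements in \cite{SE19} and \cite[Sec.~3.1]{GR21}, and for natural operators in general see \cite[Sec.~48]{KMS93}. To reach Eq.~\eqref{eq:Goal} on this route, one lifts the local flow of $v$ to the jet bundles, shows that the lift preserves $L$ and $\gamma$, identifies its generator with $\rho(v)$ by the prolongation formula, and differentiates.

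Our proof, too, rests on general covariance, but it uses it only in the form that is needed to write down the theorem: the usual formulas for $L$ and $\gamma$ are valid in every chart. No diffeomorphism is lifted to the jet bundle, and the transformation of a tensor, a connection, or a jet coordinate under a general vector field is never worked out. The prolongation formula is replaced by the cancellation of two equal terms.

The ingredients are not new. Computing Lie derivatives in adapted coordinates is classical \cite[App.~C.2]{Wal84}, and straightening a vector field is a standard device in the classification of natural operators \cite[Sec.~42]{KMS93}. The mechanical case of Lem.~\ref{lem:Translation} appears in \cite[Example~2.17]{Blo21}. That an invariant lagrangian cannot depend explicitly on the coordinates, the converse of what we need, is a step in the proof of \cite[Lem.~2.1]{IW94}. The passage from an invariant primitive to a homotopy momentum map is due to Callies, Fr\'egier, Rogers, and Zambon \cite[Sec.~8.1]{CFRZ16}. Our contribution is the observation that the mechanical case, applied in a flow box, already gives the theorem.

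\subsection{Conventions}

Spacetime is a smooth manifold $M$ of dimension $n$, oriented so that metrics have volume forms. Charts have connected domains and need not preserve the orientation. Metrics have signature $(-,+,\ldots,+)$, the curvature conventions are those of \cite{Wal84}, and repeated indices are summed. Forms on an infinite jet bundle are locally of finite jet order, and the usual Cartan calculus applies to them \cite{And89}. Bidegree $(p,q)$ means vertical degree $p$ and horizontal degree $q$. The total differential $\Dtot = \delta + d$ is the sum of the vertical and the horizontal one.

\subsection{Brief review of homotopy momentum maps}

Let $\omega$ be a closed $(n+1)$-form on a manifold or an infinite jet bundle $P$. An $(n-1)$-form $\alpha$ is \textbf{hamiltonian} if $\Dtot\alpha = -\iota_X\omega$ for some vector field $X$. The $L_\infty$-algebra $L_\infty(P,\omega)$ of \cite{Rog12} consists of the hamiltonian forms in degree $0$ and of $\Omega^{n-1+i}(P)$ in degrees $1-n \leq i<0$. Its only nonzero brackets are $l_1 = \Dtot$ in negative degrees and
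\begin{equation*}
  l_k(\alpha_1,\ldots,\alpha_k) = -(-1)^k \iota_{X_1}\cdots\iota_{X_k}\omega \,,
  \qquad k \geq 2 \,,
\end{equation*}
in degree $0$.

Let $\rho:\frakg\to\calX(P)$ be a homomorphism of Lie algebras. A \textbf{homotopy momentum map} is a morphism of $L_\infty$-algebras $\mu:\frakg\to L_\infty(P,\omega)$ with $\Dtot\mu_1(a) = -\iota_{\rho(a)}\omega$. Written out \cite[Prop.~3.8 and Def./Prop.~5.1]{CFRZ16}, it is a collection of linear maps $\mu_k:\wedge^k\frakg\to\Omega^{n-k}(P)$, $1\leq k\leq n$, such that
\begin{equation}
\label{eq:Morphism}
\begin{split}
  \Dtot\mu_k(a_1,\ldots,a_k)
  &+ \sum_{i<j}(-1)^{i+j}
  \mu_{k-1}\bigl([a_i,a_j],a_1,\ldots,\widehat{a_i},\ldots,\widehat{a_j},\ldots,a_k\bigr)
  \\
  &= (-1)^k\iota_{\rho(a_1)}\cdots\iota_{\rho(a_k)}\omega
\end{split}
\end{equation}
for $1\leq k\leq n+1$, where $\mu_{n+1}=0$. We include the proof of the one fact about such maps that we need.

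\begin{Proposition}[{\cite[Sec.~8.1]{CFRZ16}}]
\label{prop:Exact}
If $\omega=\Dtot\lambda$ and $\Lie_{\rho(a)}\lambda=0$ for all $a\in\frakg$, then the maps $\mu_k(a_1,\ldots,a_k)=\iota_{\rho(a_1)}\cdots\iota_{\rho(a_k)}\lambda$ form a homotopy momentum map.
\end{Proposition}

\begin{proof}
Write $\iota_i$, $\Lie_i$, $\iota_{ij}$ for $\iota_{\rho(a_i)}$, $\Lie_{\rho(a_i)}$, $\iota_{\rho([a_i,a_j])}$. Moving first $\Dtot$ and then $\Lie_i$ to the right by $\Dtot\iota_i=\Lie_i-\iota_i\Dtot$ and $\Lie_i\iota_j=\iota_{ij}+\iota_j\Lie_i$, and using $\Lie_i\lambda=0$, we get
\begin{equation*}
\begin{split}
  \Dtot\,\iota_1\cdots\iota_k\lambda-(-1)^k\iota_1\cdots\iota_k\omega
  &= \sum_i(-1)^{i-1}\iota_1\cdots\iota_{i-1}\Lie_i\,\iota_{i+1}\cdots\iota_k\lambda
  \\
  &= -\sum_{i<j}(-1)^{i+j}\iota_{ij}\,\iota_1\cdots\widehat{\iota_i}\cdots\widehat{\iota_j}\cdots\iota_k\lambda \,.
\end{split}
\end{equation*}
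This is Eq.~\eqref{eq:Morphism}. For $k=n+1$ the first term vanishes because $\lambda$ has degree $n$.
\end{proof}

\section{Invariant forms on the jet bundle of lorentzian metrics}
\label{sec:Bicomplex}

We first recall the variational bicomplex and the action of spacetime vector fields. Both are defined without coordinates, which leaves us free to choose a chart that suits a given vector field. In Sec.~\ref{sec:Autonomous} we use this freedom to obtain a criterion for invariance that can be checked by inspection.

\subsection{Jet coordinates}
\label{sec:Jets}

Let $\Lor\to M$ be the bundle of lorentzian inner products, and let $\eta$ denote a local section. A chart $(x^1,\ldots,x^n)$ of $M$ with coordinate vector fields $\partial_a$ induces coordinates $x^a$, $g_{ab,C}$ on $J^\infty\Lor$, where $C$ is a multi-index and
\begin{equation*}
  g_{ab,C}(j^\infty_p\eta) = \partial_C\eta_{ab}(p) \,.
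\end{equation*}
Every form is locally a linear combination of wedge products of the 1-forms
\begin{equation}
\label{eq:Generators}
  dx^a = \Dtot x^a \,,\qquad
  \delta g_{ab,C} = \Dtot g_{ab,C}-g_{ab,Ce}\,dx^e \,,
\end{equation}
with functions as coefficients.

A symmetric 2-tensor field $h$ near $p$ defines the vertical tangent vector
\begin{equation*}
  j^\infty h := \tfrac{d}{dt}\big|_{t=0}\, j^\infty_p(\eta+th) \,,
\end{equation*}
on which $\delta g_{ab,C}$ takes the value $\partial_C h_{ab}(p)$. Therefore, a $(0,q)$-form $\alpha$ and a $(1,q)$-form $\beta$ are the same thing as differential operators
\begin{equation*}
  \alpha(\eta) := (j^\infty\eta)^*\alpha \,,\qquad
  \beta(\eta,h) := (j^\infty\eta)^*\iota_{j^\infty h}\beta
\end{equation*}
with values in $q$-forms on spacetime, the second being linear in $h$. In any chart, the form is recovered from the operator by substituting $g_{ab,C}$ for $\partial_C\eta_{ab}$ and $\delta g_{ab,C}$ for $\partial_C h_{ab}$, with $\delta g_{ab,C}$ placed to the left of the $dx^a$. In these terms,
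\begin{equation}
\label{eq:Dictionary}
  (\delta\alpha)(\eta,h)=\tfrac{d}{dt}\big|_{t=0}\,\alpha(\eta+th) \,,\qquad
  (d\beta)(\eta,h)=-d\bigl(\beta(\eta,h)\bigr) \,.
\end{equation}

\subsection{The action of spacetime vector fields}

A vector field $v$ on an open subset of $M$ gives rise to two vector fields on the jet bundle over that subset. The value of $\xi_v$ at $j^\infty_p\eta$ is the vertical vector $j^\infty(-\Lie_v\eta)$. The value of the \textbf{Cartan lift} $\hat v$ at $j^\infty_p\eta$ is the image of $v(p)$ under the tangent map of $j^\infty\eta$. In a chart, $\hat v=v^e\hat\partial_e$, where $\hat\partial_e x^a=\delta^a_e$ and $\hat\partial_e g_{ab,C}=g_{ab,Ce}$. The action we are concerned with is
\begin{equation*}
  \rho(v):=\xi_v+\hat v \,.
\end{equation*}
It is $\bbR$-linear in $v$ and commutes with restriction to open subsets. By definition, its components in any chart are $\rho(v)x^a=v^a$ and
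\begin{equation}
\label{eq:Components}
  \bigl(\rho(v)g_{ab,C}\bigr)(j^\infty_p\eta)
  = \bigl(v^e\partial_e\partial_C\eta_{ab}-\partial_C(\Lie_v\eta)_{ab}\bigr)(p) \,,
\end{equation}
where $(\Lie_v\eta)_{ab}=v^e\partial_e\eta_{ab}+(\partial_a v^e)\eta_{eb}+(\partial_b v^e)\eta_{ae}$.

We write $\frac{\partial}{\partial x^a}$ for the partial derivative on $J^\infty\Lor$ that holds all $g_{bc,C}$ and the remaining spacetime coordinates fixed. It differs from the total derivative $\hat\partial_a$.

\begin{Lemma}
\label{lem:Translation}
In every chart, $\rho(\partial_1)=\frac{\partial}{\partial x^1}$.
\end{Lemma}

\begin{proof}
For $v=\partial_1$ we have $v^a=\delta^a_1$ and $(\Lie_v\eta)_{ab}=\partial_1\eta_{ab}$. The two terms in Eq.~\eqref{eq:Components} cancel.
\end{proof}

\begin{Lemma}
\label{lem:FlowBox}
Near any point $p\in M$, every vector field is the difference of two vector fields, each of which equals $\partial_1$ in a suitable chart around $p$.
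\end{Lemma}

\begin{proof}
Write $v=(v+w)-w$, where $w(p)$ is different from $0$ and from $-v(p)$. By the flow box theorem \cite[Thm.~9.22]{Lee13}, a vector field that does not vanish at $p$ equals $\partial_1$ in some chart around $p$.
\end{proof}

Consequently, an identity that is local and $\bbR$-linear in $v$ holds for all vector fields as soon as it holds for $v=\partial_1$ in all charts.

\subsection{Autonomous forms}
\label{sec:Autonomous}

\begin{Definition}
A form on $J^\infty\Lor$ is \textbf{autonomous} if, in every chart of $M$, its coefficients are functions of the $g_{ab,C}$ alone.
\end{Definition}

\begin{Proposition}
\label{prop:Autonomous}
Let $v,w\in\calX(M)$. Then
\begin{itemize}
\item[(i)] $\Lie_{\rho(v)}\alpha=0$ for every autonomous form $\alpha$,
\item[(ii)] $[\rho(v),\rho(w)]=\rho([v,w])$.
\end{itemize}
\end{Proposition}

\begin{proof}
Both identities are local and $\bbR$-linear in $v$. By Lems.~\ref{lem:FlowBox} and~\ref{lem:Translation}, we may assume that $v=\partial_1$ and $\rho(v)=\frac{\partial}{\partial x^1}$.

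(i) The Lie derivative along $\frac{\partial}{\partial x^1}$ commutes with $\Dtot$ and sends the jet coordinates to constants, the $g_{ab,C}$ to zero. It therefore annihilates the 1-forms~\eqref{eq:Generators}. It also annihilates the coefficients of $\alpha$, which do not contain $x^1$.

(ii) The bracket with $\frac{\partial}{\partial x^1}$ differentiates the components of $\rho(w)$. By Eq.~\eqref{eq:Components}, they are linear in the $w^e$ and their derivatives, with coefficients that are independent of $w$ and do not contain $x^1$. So the effect is to replace $w^e$ by $\partial_1w^e=[\partial_1,w]^e$.
\end{proof}

\begin{Remark}
The condition must be imposed in every chart. For $M=\bbR^n$, the form $dx^1\wedge\ldots\wedge dx^n$ has a constant coefficient in the standard chart. In other charts it acquires a jacobian determinant, and it is not invariant.
\end{Remark}

\section{The homotopy momentum map of general relativity}
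\label{sec:GR}

We now define the Lepage form of general relativity and write it out in an arbitrary chart. The resulting formulas show that it is autonomous, and the two theorems follow.

\subsection{The lagrangian and its boundary form}

For a metric $\eta$, let $\nabla$ be the Levi-Civita connection, $R$ the scalar curvature, $G^{ab}=\Ric^{ab}-\frac12R\eta^{ab}$ the Einstein tensor, and $\vol_\eta$ the volume form. For a symmetric 2-tensor $h$, let $W$ be the vector field that is metrically dual to $\operatorname{div}h-d\operatorname{tr}h$, so that
\begin{equation*}
  W^d=\eta^{ad}\eta^{bc}(\nabla_c h_{ab}-\nabla_a h_{bc}) \,.
\end{equation*}
The \textbf{Hilbert-Einstein lagrangian}, the \textbf{Euler-Lagrange form}, and the \textbf{boundary form} are the forms of bidegrees $(0,n)$, $(1,n)$, and $(1,n-1)$ given by the differential operators
\begin{equation*}
  L(\eta)=R\,\vol_\eta \,,\qquad
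  EL(\eta,h)=-G^{ab}h_{ab}\,\vol_\eta \,,\qquad
  \gamma(\eta,h)=\iota_W\vol_\eta \,.
\end{equation*}
The classical first variation formula \cite[App.~E.1]{Wal84} states that
\begin{equation*}
  \tfrac{d}{dt}\big|_{t=0}\,L(\eta+th)
  =-G^{ab}h_{ab}\,\vol_\eta+d\,\iota_W\vol_\eta \,.
\end{equation*}
By Eq.~\eqref{eq:Dictionary} this means $\delta L=EL-d\gamma$. Since $dL=0$ for degree reasons, the \textbf{Lepage form} $L+\gamma$ is a primitive of the premultisymplectic form
\begin{equation}
\label{eq:Omega}
  \omega:=EL+\delta\gamma=\Dtot(L+\gamma) \,.
\end{equation}

No chart has entered these definitions. In any chart we can evaluate them by the usual formulas for $\nabla$ and $R$ \cite[Secs.~3.1 and~3.4]{Wal84} and make the substitution of Sec.~\ref{sec:Jets}. We obtain
\begin{equation}
\label{eq:LepageChart}
  L=R\,\vol_g \,,\qquad
  \gamma=g^{ad}g^{bc}(\nabla_c\delta g_{ab}-\nabla_a\delta g_{bc})
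  \wedge\iota_{\hat\partial_d}\vol_g \,,
\end{equation}
where $(g^{ab})$ is the inverse of the matrix $(g_{ab})$ and
\begin{equation}
\label{eq:Ingredients}
\begin{aligned}
  \vol_g&=\pm\sqrt{-\det g}\;dx^1\wedge\ldots\wedge dx^n \,,
  \\
  \Gamma^c_{ab}&=\tfrac12g^{cd}(g_{da,b}+g_{db,a}-g_{ab,d}) \,,
  \\
  R&=g^{ab}\bigl(\hat\partial_c\Gamma^c_{ab}-\hat\partial_a\Gamma^c_{cb}
  +\Gamma^c_{cd}\Gamma^d_{ab}-\Gamma^c_{ad}\Gamma^d_{cb}\bigr) \,,
  \\
  \nabla_c\delta g_{ab}&=\delta g_{ab,c}-\Gamma^e_{ca}\delta g_{eb}-\Gamma^e_{cb}\delta g_{ae} \,.
\end{aligned}
\end{equation}
The sign of $\vol_g$ is constant and records the orientation of the chart. The forms~\eqref{eq:LepageChart} are those of \cite[Sec.~4.1]{Blo21}.

\subsection{Invariance and the momentum map}

\begin{Theorem}
\label{thm:Invariance}
The map $\rho:\calX(M)\to\calX(J^\infty\Lor)$ is a homomorphism of Lie algebras, and
\begin{equation*}
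  \Lie_{\rho(v)}(L+\gamma)=0
\end{equation*}
for every $v\in\calX(M)$.
\end{Theorem}

\begin{proof}
Eqs.~\eqref{eq:LepageChart} and~\eqref{eq:Ingredients} hold in every chart. No $x^a$ occurs in their coefficients, since the total derivatives $\hat\partial_c$ take functions of the $g_{ab,C}$ to functions of the $g_{ab,C}$. Hence $L+\gamma$ is autonomous, and Prop.~\ref{prop:Autonomous} applies.
\end{proof}

By construction, $\rho(v)$ is the sum of a prolonged evolutionary vector field and the Cartan lift of $v$. Thm.~\ref{thm:Invariance} thus says that $\rho$ is a manifest diffeomorphism symmetry in the terminology of \cite[Def.~2.12]{Blo21}.

\begin{Theorem}
\label{thm:Momentum}
The maps
\begin{equation*}
  \mu_k(v_1,\ldots,v_k)=\iota_{\rho(v_1)}\cdots\iota_{\rho(v_k)}(L+\gamma) \,,
  \qquad 1\leq k\leq n \,,
\end{equation*}
form a homotopy momentum map $\mu:\calX(M)\to L_\infty(J^\infty\Lor,EL+\delta\gamma)$ for the action $\rho$. The component of $-\mu_1(v)$ in bidegree $(0,n-1)$ is the Noether current
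\begin{equation*}
  j_v=-\iota_{\hat v}L-\iota_{\xi_v}\gamma \,,
\end{equation*}
which satisfies $dj_v=\iota_{\xi_v}EL$.
\end{Theorem}

\begin{proof}
By Eq.~\eqref{eq:Omega} and Thm.~\ref{thm:Invariance}, Prop.~\ref{prop:Exact} applies to $\lambda=L+\gamma$. Since $\iota_{\xi_v}L=0$, we have $\mu_1(v)=-j_v+\iota_{\hat v}\gamma$, where the last term has bidegree $(1,n-2)$. The equation for $dj_v$ is the $(0,n)$-component of $\Dtot\mu_1(v)=-\iota_{\rho(v)}\omega$.
\end{proof}

\begin{Remark}
The explicit form of the current was not needed, but it is easily recovered. For $h_{ab}=-\nabla_av_b-\nabla_bv_a$, the Ricci identity gives $W^a=\nabla_b(\nabla^av^b-\nabla^bv^a)-2\Ric^{ab}v_b$. Therefore
\begin{equation*}
  j_v=\bigl(2G^{ab}v_b+\nabla_b(\nabla^bv^a-\nabla^av^b)\bigr)\,
  \iota_{\hat\partial_a}\vol_g \,,
\end{equation*}
in agreement with \cite[Sec.~4.2]{Blo21}.
\end{Remark}

\begin{Remark}
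Sec.~\ref{sec:Bicomplex} carries over unchanged if tensor matter fields are added to the metric. Every form that is assembled by products and contractions from the fields, their variations, the inverse metric, the volume form, the curvature, and covariant derivatives is autonomous. Both theorems therefore hold whenever the lagrangian and the boundary form are of this kind. By \cite[Lems.~2.1 and~3.1]{IW94}, every diffeomorphism covariant lagrangian of such fields is of this kind and admits such a boundary form.
\end{Remark}

\end{document}
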